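\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\hy}{\hat y}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Web Realizability for $C_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kuperberg's $\mathfrak{sp}_4$ web basis for the ring of functions on configurations of $n$ decorated symplectic flags in $\C^4$. We prove that, for every $n$, this basis contains all cluster monomials up to scalars. Conversely, a product of cluster variables is a single web only if the variables share a cluster. For all polygons, and in the classical limit, this proves the assertion of the Ishibashi--Yuasa conjecture that cluster variables are basis webs. The proof uses a weighted crossing number between webs for $Sp_4$ and webs for its Langlands dual group. We show that this geometric count equals an algebraic degree after any sequence of mutations.
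\end{abstract}
\maketitle

\section{Introduction}

Kuperberg \cite{Kup} described the invariant tensors of the simple Lie algebras of rank two by planar graphs, called webs, and showed that the webs without small faces form bases. The same rings of invariants carry cluster structures, whose cluster variables are defined by a recursion and are hard to describe. For $SL_3$, Fomin and Pylyavskyy \cite{FP} conjectured that cluster monomials are basis webs, and that two cluster variables share a cluster exactly when their product is a basis web. Fraser \cite{Fra} treated the case of $Gr(3,9)$. Ishibashi and Yuasa \cite{IY} carried the problem over to $\mathfrak{sp}_4$. They conjectured that the cluster variables of a marked surface are precisely the indecomposable basis webs of tree type.

In $C_2$-type, they found webs for the clusters attached to decorated triangulations, and gave infinitely many further examples on a quadrilateral. A triangle has only six mutable cluster variables, but every larger polygon has infinitely many. To our knowledge, it was not known for any of these larger polygons that all cluster variables are basis webs.

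A decorated flag for $Sp_4$ is a nonzero vector in $\C^4$ together with a bivector spanning a Lagrangian plane through it. Let $A$ be the ring of $Sp_4$-invariant functions of $n\geq3$ decorated flags, with cyclically consecutive flags in general position. It is a cluster algebra with invertible frozen variables \cite{Le,GS19,IOS}. By a \emph{basis web} of $A$ we mean one of Kuperberg's clasped basis webs divided by a frozen monomial. Call a sequence of mutations \emph{web realizable} if every cluster monomial of every seed along it is a nonzero scalar multiple of a basis web.

\begin{theorem}\label{main}
For every $n\geq 3$, every sequence of mutations in $A$ is web realizable.
\end{theorem}

Thus the web basis contains all cluster monomials, up to scalars. The proof also controls the Laurent expansions of the remaining basis webs, and this gives a converse.

\begin{corollary}\label{cor}
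Every basis web of $A$ is pointed in every seed. A product of cluster variables is a scalar multiple of a basis web if and only if these variables lie in a common cluster.
\end{corollary}

\begin{remark}
We treat polygons and $q=1$ only. We do not prove that the webs in Theorem \ref{main} are of tree type, nor that every indecomposable web of tree type is a cluster variable. These parts of the conjecture in \cite{IY} are not settled here.
\end{remark}

The plan of the proof has a parallel in Hughes' work on Legendrian weaves \cite{Hug}. He calls a weave \emph{sharp} at a cycle when geometric and algebraic intersection numbers agree there. He then realizes every mutation sequence of $D$-type by showing that sharpness permits one more mutation and can be restored afterwards. We borrow the word ``sharp''. Our geometric quantity is a crossing number of two webs, and our algebraic quantity is the degree of a Laurent polynomial. Hughes restores sharpness with a finite list of normal forms. No such list is available here, so we restore it by a cancellation argument. Section 2 constructs the crossing number, and Section 3 carries out the induction.

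\subsection*{Related work}
Weighted intersection numbers of webs were introduced by Shen, Sun and Weng \cite{SSW} for $SL_3$. Ishibashi, Sun and Yuasa \cite{ISY} pair $\mathfrak{sp}_4$-webs with Langlands dual webs in order to construct tropical coordinates. Our crossing number is of this kind, and we prove the properties that we need. Identifying a cluster monomial by its top and bottom degrees is an idea of Qin \cite{Qin}. The twist below is modeled on the rotation of Goncharov and Shen \cite{GS18}. The last argument in the proof of Corollary \ref{cor} adapts Cao's $F$-invariant \cite{Cao}.

\section{Preliminaries}

We first rewrite $A$ in terms of vectors alone and recall its web basis. We then construct a pairing of webs, and the algebraic pairing to which it will be compared. We write $[a]_+=\max(a,0)$. For a condition $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\subsection{Null Polygons}
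Let $E=\C^4$ with symplectic form $\omega$, and write $\bigwedge^2E=E_5\oplus\C$. Put $N=2n$. Label $2N$ \emph{positions} on the boundary of a disk clockwise by $\Z/2N$. Place a vector $v_p$ at each even position, with the convention $v_{p+2N}=-v_p$. Put $x_{pq}=\omega(v_p,v_q)$ and $f_p=x_{p-2,p+2}$, and let $S$ be the ring of $Sp_4$-invariant polynomials in the $v_p$.

A \emph{null polygon} is a tuple with all $x_{p,p+2}=0$ and all $f_p\neq0$. These equations have independent differentials. The map to the $n$ decorated flags $(v_{4i},\,v_{4i}\wedge v_{4i+2})$ is an isomorphism onto the tuples with consecutive flags in general position. Indeed, $v_{4i+2}$ is the unique vector orthogonal to $v_{4i+4}$ that gives the prescribed bivector. Hence
\[
A=\big(S/(x_{p,p+2})\big)[f_p^{-1}].
\]
The ring $A$ is graded by the degrees $\deg_p$ in the vectors $v_p$. A \emph{frozen monomial} is a monomial in the $f_p$.

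For positions $a,b$ of equal parity, define the \emph{arc} $\langle a,b\rangle$. If they are even, it is the \emph{single} arc $x_{ab}$. If they are odd, it is the \emph{double} arc
\[
x_{a-1,b-1}x_{a+1,b+1}-x_{a-1,b+1}x_{a+1,b-1},
\]
which is the inner product of $v_{a-1}\wedge v_{a+1}$ and $v_{b-1}\wedge v_{b+1}$ in $E_5$. Put $y_b=\langle0,b\rangle$ for even $b$ and $y_b=\langle1,b\rangle$ for odd $b$. Then
\[
y_4=f_2,\qquad y_5=f_2f_4,\qquad y_{2N-4}=f_{-2},\qquad y_{2N-3}=f_{-2}f_0 .
\]
Our initial seed has frozen variables $f_p$, mutable variables $y_b$ for $6\le b\le 2N-5$, and exchange ratios
\[
\hy_b=\frac{y_{b-2}\,y_{b+1}}{y_{b+2}\,y_{b-1}}\quad(b\text{ even}),\qquad
\hy_b=\frac{y_{b-2}\,y_{b+1}^2\,f_{b+1}}{y_{b+2}\,y_{b-1}^2\,f_{b-1}}\quad(b\text{ odd}).
\]
Up to rescaling by frozen monomials, this is the standard seed of the triangulation by diagonals from one flag \cite{Le,GS19}. Its frozen factors can be checked from the Pfaffian relations: the numerator plus the denominator of $\hy_b$ equals $y_b$ times
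\[
x_{0,b-2}x_{2,b+2}-x_{0,b+2}x_{2,b-2}
\quad\text{or}\quad
x_{b-3,b+3}y_{b-1}y_{b+1}-f_{b+1}y_{b-3}y_{b+1}-f_{b-1}y_{b-1}y_{b+3},
\]
respectively. By \cite{IOS}, $A$ equals both the cluster algebra and the upper cluster algebra. So all cluster variables lie in $A$, and every element of $A$ is a Laurent polynomial in every seed.

The $2N-10$ ratios $\hy_b$ have degree zero, and the degrees of the $3N-10$ variables span a group of rank $N$. Also, $\hy_b$ contains $y_{b+2}^{-1}$ and no later $y$. Hence the $\hy_b$ form a basis of the group of Laurent monomials of degree zero.

Let $A^\vee$ be the same ring with its vectors at the odd positions. It plays the role of the Langlands dual. Its arcs $\langle a,b\rangle^\vee$ are single for odd $a,b$ and double for even $a,b$. The rotation $\rho:p\mapsto p+2$ acts on both rings, and the reflection $\sigma:p\mapsto1-p$ exchanges them. Everything said about $A$ applies to $A^\vee$.

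\subsection{Webs}
A \emph{web} is a graph embedded in the disk, with closed loops allowed, whose interior vertices are $4$-valent and whose ends lie at even positions. Place the determinant at each vertex and $v_p$ at each end in position $p$, and contract along the edges using $\omega$. This gives an element of $S$, defined up to sign, which we denote by the same letter as the web. Closed components are scalars. Kuperberg's relations \cite{Kup} have the following shapes, and their coefficients will not matter.
\begin{enumerate}
\item[(R1)] A vertex equals $\pm$ a crossing plus a combination of the two smoothings.
\item[(R2)] A face with one corner is a multiple of a single edge.
\item[(R3)] A face with two corners is a nonzero multiple of a vertex, plus a multiple of the diagram that caps off the two outer legs of each corner.
\item[(R4)] A face with three corners is a combination of four diagrams. One caps off all three corners. Each of the others caps off one corner and joins the remaining four legs at a vertex.
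\end{enumerate}

Suppose that a $4$-valent graph in a disk has no closed components, and that its interior faces have at least four corners. Then its dual is a CAT(0) square complex. The strands that run straight through its vertices are simple arcs, which we call \emph{chords}. Two chords cross at most once, and \emph{no three chords cross pairwise}; compare \cite{RW}.

By \cite{Kup}, a basis of $S$ is given by the webs of this kind in which no chord returns to its own position and chords with a common position do not cross. If either of these two conditions fails, the web is zero. In a basis web, a chord from $p$ to $p+2$ crosses nothing, so it is a factor $x_{p,p+2}$. Call a basis web \emph{reduced} if it has no such chord. The reduced webs form a basis of $S/(x_{p,p+2})$.

Kuperberg's clasped basis webs for $n$ flags also have double legs, which carry $E_5$. We list the single legs first at each flag. The interior faces have at least four corners, and there is no shorter cut path around a flag. The latter condition forbids two consecutive legs that are joined to each other, or end at the same vertex, or are double with their far ends adjacent along the face between them.

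\begin{lemma}\label{forks}
Adding the chord $f_p$ to a reduced web $W$ gives a reduced web equal to $\pm f_pW$. Each clasped basis web is a nonzero multiple of a reduced web.
\end{lemma}
\begin{proof}
The new chord crosses only the chords ending at $p$. These are pairwise disjoint, so the new web is reduced. Expand the first new vertex by (R1). One smoothing contains $\omega(v_{p-2},v_p)=0$. The other sends $v_p$ into the next vertex, where it meets $v_p$ again, or pairs it with $v_{p+2}$. So only the crossing survives, and we continue along the chord.

In a clasped web, replace each double leg at the $i$th flag by a fork with ends at $4i$ and $4i+2$. A fork and the far end of its double edge form one $4$-valent vertex. Turn the crossings between forks into vertices as well. Working inward from the boundary, the smoothings vanish as above, so the invariant changes only by a nonzero scalar. The faces among the forks are squares. A face between two double legs has corners at the two forks and at their crossing. If it is now an interior face, the cut path condition gives it a fourth corner. The same condition excludes two consecutive legs at one position that are joined or meet at a vertex. Finally, all legs at $4i+2$ end at vertices. So the web is reduced.
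\end{proof}

It follows that the reduced webs divided by frozen monomials form a basis $\B$ of $A$, up to signs. Up to scalars, $\B$ is the set of basis webs from the introduction. We write $\supp f$ for the set of basis elements that occur in $f$.

\subsection{Crossing Numbers}
A \emph{drawing} of a web is an embedding in which each vertex is stretched into a segment, called a \emph{double edge}, with two consecutive legs attached at each end. Either of the two directions may be chosen. The other edges are \emph{single}.

\begin{definition}
Let $W$ and $V$ be reduced webs for $A$ and $A^\vee$. In a transverse pair of drawings, a crossing of two single edges costs $1$ and every other crossing costs $2$. The \emph{crossing number} $c(W,V)=c(V,W)$ is the minimal total cost.
\end{definition}

We also need a looser notion. In a \emph{diagram over} $V$, the web $V$ is left unstretched, and a second graph with single and double edges is drawn with self-crossings allowed. Its double edges may pass through a vertex of $V$, from one face to the opposite face, at cost $2$. Contracting the double edges of $V$ turns any pair of drawings into a diagram of the same cost.

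\begin{lemma}\label{reduce}
If $T$ is a diagram over $V$ and $W\in\supp T$, then $c(W,V)$ is at most the cost of $T$. In particular,
\[
c(W,V)\le c(W_1,V)+c(W_2,V)\qquad\text{for all }W\in\supp(W_1W_2).
\]
\end{lemma}
\begin{proof}
The second statement follows from the first by superimposing two optimal diagrams. We prove the first by rewriting $T$ without raising the cost of any term.

\textbf{Vertices of $V$.} Suppose that two double edges pass through a vertex of $V$ along different diagonals, at total cost $4$. Cut them in the four surrounding faces. The piece removed is an invariant in $(\bigwedge^2E)^{\otimes4}$. There are no invariants in $E_5$ or $E_5^{\otimes3}$. Those in $E_5^{\otimes 4}$ are spanned by the two planar pairings and by a square of single edges. So the piece is a combination of this square and of diagrams whose four ends are capped off or joined by disjoint double edges. Drawn around the vertex, each costs at most $4$ and passes through the vertex at most once. By repeating this, we may assume that only one diagonal is used at each vertex. We then stretch $V$ accordingly.

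\textbf{Self-crossings.} By (R3), a double edge can be interrupted by a short pair of single edges, up to a term in which it is erased. Do this at each self-crossing and then apply (R1), inside small disks that miss $V$. We obtain drawings of webs.

\textbf{Small faces.} Delete the closed components. If all interior faces have at least four corners, the web is reduced or zero. Otherwise let $Q$ be an interior face with the fewest corners; its boundary is an embedded polygon. By induction on the number of vertices, it suffices to draw each term of (R2)--(R4) at no greater cost.

At the $i$th corner, the double edge either points away from $Q$ or is a side $t_i$ of $Q$. In the first case let $t_i$ be the corner point. A corner is capped off by erasing its double edge in the first case, and by making $t_i$ single in the second. Neither raises the cost. This handles (R2) and the terms with only caps.

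For the vertex term of (R3), make the sides $t_1,t_2$ single and connect them by a double edge along the cheaper of the two single sides. This double edge costs at most twice that side, hence at most the two sides together.

It remains to draw the term of (R4) that caps off the third corner. Write the boundary of $Q$ as $t_1s_3t_2s_1t_3s_2$, with single sides $s_i$. Contract the double edges of $V$ that lie wholly inside $Q$. Regard a piece of a double edge of $V$ that runs right across $Q$ as one \emph{thick} chord, which crosses nothing. Regard a piece with one end inside $Q$ as two chords that cross just inside $\partial Q$. Call their two ends on $\partial Q$ \emph{twins}, and call the face between these ends \emph{fake}. This turns $V\cap Q$ into a chord arrangement in which no three chords cross pairwise.

We may assume that no chord has both ends on the same $t_i$. Otherwise take an innermost such chord and push $t_i$ just past it. The new part of $t_i$ meets only chords that cross the given chord. These are pairwise disjoint, so no two are twins, and each already cost $2$ on the old part.

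Now make the $t_i$ single. If two chords ending on $t_1$ cross, then an innermost such crossing is adjacent to $t_1$, and we push the single edge across it at no cost. Continue until the chords ending on $t_1$ are disjoint, and do the same for $t_2$. Choose faces $R_1$ and $R_2$ along these two edges that are separated by as few chords as possible. No separating chord ends on either edge, since we could otherwise move $R_1$ or $R_2$ one step toward that chord. So each separating chord runs from $s_3$ to $s_1t_3s_2$. Call the chords with such ends \emph{long}; they were not affected by these last pushes.

Let $h$ be the largest number of pairwise disjoint long chords. Go from $R_1$ to $R_2$ by the normal cube path \cite{NR}. At each step it crosses all the remaining separating chords that bound the current face. There are either one or two of these, and two are crossed together at their common vertex. The path takes at most $h$ steps. It never enters a fake face, since it would have to cross the two bounding chords in separate steps. A double edge along this path completes the required drawing and costs at most $2h$.

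We compare $2h$ with the cost saved on $\partial Q$, using the arrangement as it was before the single edges were pushed. Call an end of a thin chord \emph{free} unless it has a twin and lies on some $t_i$. Erasing the $s_i$ and making the $t_i$ single saves $1$ for each free end, and $2$ for each thick end on an $s_i$. So each thick long chord pays for its own step. Link the thin chords into sequences through their twin ends on the $t_i$. Each sequence that does not close up has two free ends. It is therefore enough to show that two disjoint long chords never lie in the same sequence.

Suppose that they do. Both have a free end on $s_3$, so they are the first and last terms of a sequence $\ell_0,\ell_1,\dots,\ell_m$, with $m\ge2$. Consecutive terms cross, so $\ell_i$ and $\ell_{i+2}$ are disjoint. The chords $\ell_0$ and $\ell_1$ are linked on $t_3$. The other end of $\ell_1$ lies on $t_1$ or $t_2$, say on $t_1$. Then $\ell_2$ is not long. It does not cross $\ell_0$, so it returns to $t_3$ between $s_2$ and the end of $\ell_1$. Consequently $\ell_3$ lies in the region that $\ell_1$ cuts off around $s_2$. Inductively, $\ell_{i+2}$ lies in the region that $\ell_i$ cuts off around $s_2$, for all $i\geq1$. So the sequence never returns to $s_3$, a contradiction.
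\end{proof}

\subsection{The Pairing}
We now extend the crossing number to $\B$. Put $\psi(f_p,V)=\deg_{p-1}V+\deg_{p+1}V$, and extend additively to frozen monomials. Drawing $f_p$ near the boundary gives
\[
c(FW,V)\le c(W,V)+\psi(F,V).
\]
If $F$ and $G$ are frozen monomials of $A$ and $A^\vee$, then $\psi(F,G)=\psi(G,F)$. Hence
\[
c(FW,GV)-\psi(F,GV)-\psi(G,W)
\]
does not increase as $F$ and $G$ acquire more factors. Let $\bar c(W,V)\in\Z\cup\{-\infty\}$ be its infimum. Then $\bar c\le c$, and
\[
\bar c(FW,V)=\bar c(W,V)+\psi(F,V),
\]
with a similar rule in the second variable. These rules extend $\bar c$ to the bases of $A$ and $A^\vee$. The product inequality of Lemma \ref{reduce} passes to $\bar c$ in each variable.

\begin{lemma}\label{one}
We have $\bar c(W,1)=0$ for all $W\in\B$.
\end{lemma}
\begin{proof}
Let $G$ be the product of all frozen variables of $A^\vee$. It suffices to show that
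\[
c(W,G^k)\ge\psi(G^k,W)=2k|W|
\]
for every reduced web $W$, where $|W|$ is the total degree. Fix a null polygon $(u_p)$ at which $W$ is nonzero.

The web $G^k$ has a central face. Any face is separated from it by $i$ copies of $f_{p-1}$ and $j$ copies of $f_{p+1}$, for some even $p$ and $0\le i,j\le k$. Choose a symplectic basis with $e_1=u_p$, $e_2=u_{p-2}$ and $e_{-2}\in\C u_{p+2}$. Assign to the face the self-dual $\C[[t]]$-lattice spanned by
\[
t^{-i-j}e_1,\qquad t^{j-i}e_2,\qquad t^{i-j}e_{-2},\qquad t^{i+j}e_{-1}.
\]
For $j=0$, this lattice depends only on $i$ and the plane $\operatorname{span}(u_{p-2},u_p)$, and similarly for $i=0$. So the assignment is consistent.

Crossing an edge of $G^k$ raises pole orders by at most $1$ on $E$ and at most $2$ on $\bigwedge^2E$. Passing to the opposite face at a vertex raises them by at most $2$ on both. The tensors at the vertices of a drawing of $W$ are integral for each lattice, and $t^{-2k}u_p$ lies in the lattice at position $p$. Hence $W(t^{-2k}u)=t^{-2k|W|}W(u)$ has pole order at most $c(W,G^k)$.
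\end{proof}

For basis elements $X$ and $Y$, one in each of the two rings and in either order, define
\[
\beta(X,Y)=\sum_{q=p\pm1}\deg_pX\cdot\deg_qY,\qquad
\La(X,Y)=2\bar c(\rho X,Y)-\beta(X,Y).
\]
For general $f$ and $f'$, let $\La(f,f')$ be the maximum over $\supp f\times\supp f'$, with $\max\emptyset=-\infty$. Define the \emph{twist} of a homogeneous element by
\[
\tau Y=\rho^2Y\cdot\prod_p f_{p+2}^{-\deg_pY}.
\]
This is an automorphism of each ring. It permutes the basis up to signs and negates degrees. Put $\theta_p=\deg_{p-3}+\deg_{p-1}-\deg_{p+1}-\deg_{p+3}$. The pairing has the following properties.
\begin{enumerate}
\item[(P1)] In each variable, the value on a product is at most the sum of the values on the factors. The value on a sum is at most the maximum.
\item[(P2)] $\La(X,1)=\La(1,X)=0$. Moreover,
\[
\La(X,f_pY)=\La(X,Y)+\theta_p(X),\qquad \La(f_pY,X)=\La(Y,X)-\theta_p(X).
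\]
\item[(P3)] $\La(X,\tau Y)=\La(Y,X)$.
\item[(P4)] $\La(\sigma Y,\sigma X)=\La(X,Y)$.
\end{enumerate}
Property (P1) is Lemma \ref{reduce}. Property (P2) follows from Lemma \ref{one} and the definition of $\psi$. Property (P4) holds because $\sigma\rho=\rho^{-1}\sigma$. For (P3), we have $\bar c(\rho X,\rho^2Y)=\bar c(\rho Y,X)$. Each unit of $\deg_pY$ contributes $-\deg_{p+3}X-\deg_{p+5}X-\theta_{p+2}(X)$ to the remaining terms on the left. This equals $-\deg_{p-1}X-\deg_{p+1}X$, its contribution on the right.

\subsection{Dual Pairs of Seeds}
Consider a seed of $A$ and a seed of $A^\vee$ whose mutable variables have the same index set. Write their Laurent monomials as $x^u$ and $z^g$, and their exchange ratios as $\hy_j=x^{b_j}$ and $z^{b_j^\vee}$. Let $C$ and $C^\vee$ be the sets of exponents whose mutable coordinates are nonnegative.

\begin{definition}
The two seeds form a \emph{dual pair} if the $b_j$ and the $b_j^\vee$ are bases of the lattices of exponents of degree zero, and we are given a bilinear form $\la(g,u)=-\la(u,g)$ such that
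\[
\la(g,b_j)=4g_j,\qquad \la(u,b_j^\vee)=4u_j .
\]
\end{definition}

The definition is symmetric in the two seeds, and so are the statements that follow. For $f\in A$, let $\nu_g(f)$ be the maximum of $\la(g,u)$ over the exponents $u$ that occur in $f$. It is additive on products. We say that $f$ is \emph{pointed at} $u$ if $x^u$ occurs in $f$ and every exponent of $f$ has the form $u-\sum n_jb_j$ with all $n_j\ge0$.

Mutate both seeds at $k$. The new Laurent monomial with exponent $u$ is
\[
x^{\gamma u}(1+\hy_k)^{u_k},
\]
where $\gamma$ is the linear involution that sends $e_k$ to $-e_k+[-b_k]_+$ and fixes the other unit vectors. We also write $\gamma$ for the corresponding map in the dual seed. The form
\[
\la'(g,u)=\la(\gamma g,\gamma u)
\]
makes the new seeds a dual pair. Indeed, computing $\la(b_j^\vee,b_k)$ in two ways gives $(b_j^\vee)_k=-(b_k)_j$. So $(\gamma g)_k=-g_k$, and $(\gamma g)_j=g_j+[(b_j)_k]_+g_k$ for $j\ne k$. The mutation rule for exchange ratios gives $\gamma b_k'=-b_k$ and $\gamma b_j'=b_j+[(b_j)_k]_+b_k$. Together these give $\la'(g,b_j')=4g_j$.

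Since elements of $A$ are Laurent in the new seed, we also have the following fact.
\begin{enumerate}
\item[(D)] If $f\in A$ and $u_k<0$, then the sum of the terms of $f$ with exponents in $u+\Z b_k$ is divisible by $(1+\hy_k)^{-u_k}$.
\end{enumerate}

\section{Proof of Main Results}

Theorem \ref{main} will follow from Theorem \ref{technical}, whose extra content is what allows the induction to continue. The next definition asks that the geometric pairing $\La$ agree with the algebraic degree $\nu$.

\begin{definition}
A dual pair is \emph{sharp} if the following conditions hold, and also hold with the two seeds exchanged.
\begin{enumerate}
\item[i.] For $u\in C$, the monomial $x^u$ is a scalar multiple of a basis element.
\item[ii.] There is $g_0\in C^\vee$ such that $\La(z^g,f)=\nu_g(f)$ for all $f\in A$ and all $g\in g_0+C^\vee$.
\end{enumerate}
We take the mutable coordinates of $g_0$ to be positive, and call the exponents in $g_0+C^\vee$ \emph{deep}.
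\end{definition}

When condition i holds, we identify $x^u$ with its basis element. Multiplying by a large monomial then shows the following. If a function $\La(Z,\cdot)$ or $\La(\cdot,Z)$ is additive on products, then it is determined by its values on deep monomials: its value on $f$ is the maximum of their linear extension over the exponents of $f$.

\begin{lemma}\label{conseq}
In a sharp dual pair, the following hold.
\begin{enumerate}
\item[(a)] $\La(f,z^g)=\nu_{-g}(f)$ for deep $g$.
\item[(b)] For $h\in C$, the basis element $\tau x^h$ is pointed at $-h$.
\item[(c)] If $f$ and $W\in\B$ are both pointed at $u$, then $W\in\supp f$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3), $\La(f,z^g)=\nu_g(\tau f)$ is additive on products. On a deep monomial $x^u$ it equals $\nu_u(z^g)=-\la(g,u)$. This proves (a).

It follows that $\nu_g(\tau x^h)=\la(g,-h)$ for all deep $g$. Since $\tau x^h$ has the degree of $x^{-h}$, its exponents have the form $-h-\sum n_jb_j$. So the minimum of $\sum n_jg_j$ over these exponents is zero for every deep $g$. This proves (b).

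For (c), choose $\kappa\ne0$ so that $x^u$ cancels in $f-\kappa W$. For deep $g$, we get $\La(z^g,f-\kappa W)<\La(z^g,W)$. So $W$ does not occur in $f-\kappa W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take as dual initial seed the image of the initial seed under $\sigma$, with its exchange ratios inverted. Its mutable variables are $z_d=\sigma y_{1-d}$ for $6\le d\le2N-5$. Explicitly, $z_d=\langle0,d\rangle^\vee$ for even $d$ and $z_d=\langle1,d\rangle^\vee$ for odd $d$. Thus $z_d$ is double when $y_d$ is single, and conversely.

\begin{theorem}\label{technical}
The two initial seeds form a sharp dual pair. Every mutation of a sharp dual pair is sharp.
\end{theorem}

\begin{proof}
\textbf{The initial form.} Draw each double arc as one long double edge with a fork at each end. Two arcs whose endpoints interleave cost $1$ if both are single, and $2$ otherwise. An endpoint shared by a single and a double arc costs $1$ more, and so does a pair of adjacent endpoints of two double arcs. Let $e$ and $e'$ be the resulting costs of the pairs $(\rho z_d,y_b)$ and $(\rho y_b,z_d)$. With $t=d-b$, they are as follows.
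{\small\[
\begin{array}{c|c|c|c}
(b,d)&e&e'&\beta(z_d,y_b)\\\hline
(\text{even},\text{odd})&[t\ge-1]&[t\le1]&1+[|t|=1]\\
b\equiv d&2[t\ge0]+[t=-2]&2[t\le0]+[t=2]&2+2[t=0]+[|t|=2]\\
(\text{odd},\text{even})&1+2[t\ge-1]+[t\in\{-1,-3\}]&2[t\le1]+[t\in\{1,3\}]&3+3[|t|=1]+[|t|=3]
\end{array}
\]}
In each row $e+e'=\beta$. Define $\la(z_d,y_b)=2e-\beta$, and put $\la=\La$ if either variable is frozen. By the table and (P2), all variables $z$ and $y$ of the two seeds satisfy
\begin{equation}\label{upper}
\La(z,y)\le\la(z,y),\qquad \La(z,\tau y)=\La(y,z)\le-\la(z,y).
\end{equation}

Since $\hy_b$ has degree zero, $\la(z_d,\hy_b)$ is twice the sum of the costs $e$ of its factors, weighted by their exponents. The cost of a frozen factor is $\psi(\cdot,\rho z_d)$. For $b=4,5,2N-4,2N-3$, this agrees with the formula for $e$ in the table. For $6\le p\le2N-4$, the cost of $f_p$ is $[|p-d-2|=1]$ if $d$ is odd, and $2[p=d+2]+[|p-d-2|=2]$ if $d$ is even.

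On substituting, the sum is $0$ for $b\ne d$. For $b=d$, it is $(2+4)-(1+3)$ in the even case and $(2+2+1)-(1+2+0)$ in the odd case. Hence $\la(z_d,\hy_b)=4[b=d]$. Frozen variables pair to zero with $\hy_b$ by (P2). The form satisfies $\la(\sigma y,\sigma z)=\la(z,y)$, which gives the condition for the dual exchange ratios. So we have a dual pair.

\textbf{Initial sharpness.} Write $y_b=\langle a,b\rangle$ with $a\in\{0,1\}$. Then $y_b\,\tau y_b=1+r_b$, where
\[
r_b=\frac{\langle a,b\rangle\langle a+4,b+4\rangle-\langle a,a+4\rangle\langle b,b+4\rangle}{\langle a,a+4\rangle\langle b,b+4\rangle}.
\]
The denominator is a frozen monomial, and its value under $\psi(\cdot,\rho z_b)$ is $4$. The arc $\rho z_b$ separates $\{a,b+4\}$ from $\{a+4,b\}$, and the numerator is antisymmetric in the arguments at $a+4$ and $b$.

If $y_b$ is single, the numerator factors through $\bigwedge^2E$, so it can be drawn with one double edge crossing $\rho z_b$. If $y_b$ is double, it factors through $\bigwedge^2E_5\subset E\otimes E$, so it can be drawn with two single edges crossing the single arc $\rho z_b$. In both cases the cost is $2$. Lemma \ref{reduce} gives $\La(z_b,r_b)<0$. By \eqref{upper}, we also have $\La(z,r_b)\le0$ for every variable $z$ of the dual seed.

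Let all mutable coordinates of $g$ be positive, and put $\delta=\La(z^g,\cdot)$. By (P1), $\delta(r_b)<0$. The identity $f=fy_b\,\tau y_b-fr_b$ and \eqref{upper} give $\delta(f)\le\delta(fy_b)-\la(z^g,y_b)$. The reverse inequality is (P1). Hence
\begin{equation}\label{cancel}
\delta(fx^u)=\delta(f)+\la(g,u)\qquad(u\in C).
\end{equation}
As $\delta(1)=0$, it follows that $\delta(f)=\nu_g(f)$ whenever $\la(g,\cdot)$ takes distinct values on the exponents of $f$. The same argument applies to $\delta'=\La(\cdot,z^g)=\delta\circ\tau$, using $y_b\,\tau^{-1}y_b=1+\tau^{-1}r_b$. It gives \eqref{cancel} for $\delta'$ with $-g$ in place of $g$. Hence $\delta'(f)=\nu_{-g}(f)$ under the same hypothesis.

Now let $u\in C$ and $W\in\supp x^u$. Choose $g$ so that $\la(g,\cdot)$ separates the set consisting of $u$ and the exponents of $W$. This is possible because they differ by combinations of the $b_j$. Then $\nu_g(W)\le\la(g,u)$ and $\nu_{-g}(W)\le-\la(g,u)$. So $W$ is a multiple of $x^u$, which is condition i.

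Multiplying $f$ by a large monomial in \eqref{cancel} now gives $\delta=\nu_g$ and $\delta'=\nu_{-g}$ for all $g$ with positive mutable coordinates. The first equality is condition ii. The second, with (P4), is condition ii for the exchanged seeds. Condition i for the dual seed follows by reflection.

\medskip
For the rest of the proof, fix a sharp dual pair and an index $k$. Write $b=b_k$ and $\hy=\hy_k$. By symmetry, it is enough to prove each condition of sharpness after mutation in one of its two forms.

\textbf{The new monomials are basis elements.} Let $X=x^{\gamma u}(1+\hy)^{u_k}$ with $u\in C$, and let $W\in\supp X$. For deep $g$, sharpness and Lemma \ref{conseq}(a) give
\[
\nu_{g}(W)\le\nu_{g}(X),\qquad \nu_{-g}(W)\le\nu_{-g}(X).
\]
By homogeneity and continuity, these also hold when $g$ is a mutable unit vector. Since $W$ and $X$ have the same degree, it follows that $W=x^{\gamma u}P(\hy)$ for a polynomial $P$ of degree at most $u_k$. By (D), $(1+\hy)^{u_k}$ divides $P$. So $W$ is a multiple of $X$, which is condition i.

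\textbf{First estimates.} Let $Z=z^{\gamma g}(1+z^{b_k^\vee})^{g_k}$, with $g\in C^\vee$, be any cluster monomial of the new dual seed. Put $\eta=\gamma g$, so that $\la(\eta,b)=-4g_k$. For deep $h$, we have $\La(Z,x^h)=\nu_{-h}(Z)$. We also have $\La(Z,\tau x^h)=\La(x^h,Z)=\nu_h(Z)$. Thus
\begin{equation}\label{deep}
\La(Z,x^h)=\la(\eta,h),\qquad \La(Z,\tau x^h)=-\la(\eta,h)+4h_kg_k.
\end{equation}
For any $f$, choose $h$ so that $fx^h$ is a combination of deep monomials. These are distinct basis elements, so $\La(Z,fx^h)=\nu_\eta(f)+\la(\eta,h)$. By (P1),
\begin{equation}\label{lower}
\La(Z,f)\ge\nu_\eta(f).
\end{equation}
Our aim is to prove the reverse inequality for deep $g$.

Consider the ring of elements of degree zero whose exponents $\sum n_jb_j$ all have $n_j\le0$ for $j\ne k$. The \emph{wall part} of such an element is the sum of its terms that are powers of $\hy$. Taking the wall part is a ring homomorphism.

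Up to a nonzero scalar,
\begin{equation}\label{wall}
x^h\,\tau x^h\ \text{ has wall part }\ (1+\hy^{-1})^{h_k}\qquad(h\in C).
\end{equation}
Indeed, for deep $h$ the wall part is a nonzero polynomial in $\hy^{-1}$, by Lemma \ref{conseq}(b). It has degree at most $h_k$, by \eqref{deep} and \eqref{lower} with $g=e_k$. It is divisible by $(1+\hy)^{h_k}$, by (D) applied to $\tau x^h$. The general case follows because every $h\in C$ is a difference of two deep exponents.

Fix a deep $h$ such that $h'=h+Hb$ is also deep, where $H=h_k$. This is possible because the $k$th coordinate of $b$ is zero. By \eqref{deep} and \eqref{wall}, a scalar multiple $U$ of $x^{h'}\tau x^h$ has wall part $(1+\hy)^H$ and satisfies
\[
\La(Z,U)\le0\qquad\text{for all }Z.
\]

For $m\ge1$, choose $w\in C$ with $w_k=0$ and $w+mb\in C$. A scalar multiple $U_m$ of $x^{w+mb}\tau x^w$ has wall part $\hy^m$. By Lemma \ref{conseq}(c),
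\[
x^{w+mb}\in\supp\big(x^{w+mb+h}\,\tau x^h\big),\qquad
\tau x^w\in\supp\big(x^h\,\tau x^{w+h}\big).
\]
All the exponents on the right are deep, so \eqref{deep} gives
\[
\La(Z,U_m)\le(8H-4m)g_k .
\]

\textbf{Restoring sharpness.} Put $L=2H+1$. The wall part of $(1-U)^L$ is divisible by $\hy^L$. So there are finitely many scalars $\alpha_m$ such that
\[
r=(1-U)^L-\sum_{m\ge L}\alpha_mU_m
\]
has wall part zero. The estimates above give $\La(Z,r)\le0$ for all $Z$.

Let $\xi\in C^\vee$ have $\xi_k=0$ and all other mutable coordinates equal to $1$. Then $\nu_\xi(r)<0$. For a fixed deep $g_1$ of the old dual seed, Lemma \ref{conseq}(c) gives $z^{M\xi}\in\supp(z^{M\xi+g_1}\tau z^{g_1})$. Therefore
\[
\La(z^{M\xi},r)\le M\nu_\xi(r)+\nu_{g_1}(r)+\La(\tau z^{g_1},r).
\]
Fix $M$ so large that the right side is negative.

Now restrict to $g\in M\xi+e_k+C^\vee$. Then $Z$ is the product of $z^{M\xi}$ and another cluster monomial of the new dual seed. So $\La(Z,r)<0$ by (P1). Since $g_k>0$, we also have $\La(Z,U_m)<0$ for $m\ge L$. Hence
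\[
\La\big(Z,(1-U)^L\big)<0 .
\]
For $f\neq0$, write
\[
f=fU\sum_{i<L}(1-U)^i+f(1-U)^L .
\]
By (P1) and \eqref{lower}, the last term has a strictly smaller value of $\La(Z,\cdot)$ than $f$. Together with \eqref{deep}, this gives
\[
\La(Z,f)\le\La(Z,fU)\le\La(Z,fx^{h'})-\la(\eta,h').
\]
Iterate this inequality until $fx^{ih'}$ is a combination of deep monomials. We obtain $\La(Z,f)\le\nu_\eta(f)$, so equality holds in \eqref{lower}.

In particular, $\La(Z,\cdot)$ is additive on products. On the new monomial with exponent $u\in C$, its value is
\[
\nu_\eta\big(x^{\gamma u}(1+\hy)^{u_k}\big)=\la(\gamma g,\gamma u)=\la'(g,u).
\]
Since the new monomials are basis elements, $\La(Z,\cdot)$ is the function $\nu'_g$ of the new seed. This is condition ii.
\end{proof}

By induction, every dual pair obtained from the initial one by mutations is sharp. Condition i and Lemma \ref{forks} now give Theorem \ref{main}. \hfill$\Box$

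\subsection{Proof of Corollary \ref{cor}}
Fix a seed together with its dual, and let $W\in\B$. Choose a deep $g$ for which $\nu_g(W)$ is attained at a single exponent $u$. Write $u=h'-h$ with $h,h'\in C$ and $h_k=[-u_k]_+$. The element $P=x^{h'}\tau x^h$ is pointed at $u$. The proof of Lemma \ref{conseq}(c) shows that $W\in\supp P$. So $\nu_g(W)\le\la(g,u)$ for every deep $g$, and $W$ is pointed at $u$. We call $u$ its \emph{top exponent}.

We next determine how $u$ changes under mutation at $k$. We saw above that $\nu'_g=\nu_{\gamma g}$ for deep $g$ of the new dual seed. Hence $\nu_{\gamma g}(W)\le\nu_{\gamma g}(P)$. Let the coordinates of $g$ other than $g_k$ be very large, so that only the terms with exponents in $u+\Z b_k$ matter. By \eqref{wall} and (D), these terms of $W$ sum to a multiple of $x^u(1+\hy_k^{-1})^{[-u_k]_+}$. Hence the new top exponent $u'$ satisfies
\begin{equation}\label{trop}
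\gamma u'=u-[-u_k]_+\,b_k .
\end{equation}

A cluster monomial is a multiple of a basis web by Theorem \ref{main}. Conversely, suppose that a product of cluster variables is a multiple of a basis web, and let $x$ and $y$ be two mutable factors. Top exponents add under products, and \eqref{trop} holds for the product and for each factor. So $[-u_k]_+$ is additive over the factors. It follows that, in every seed, the top exponents of $x$ and $y$ never have opposite signs in a mutable coordinate.

Let $x^\vee$ be the variable of $A^\vee$ with the same index as $x$, in a dual pair containing $x$. Let $d_j>0$ be symmetrizers of the exchange matrix, so that $(b_k^\vee)_j=d_j(b_k)_j/d_k$. By \eqref{trop} and induction, the mutable coordinates of the top exponents of $x^\vee$ and $x$ differ by positive factors in every dual pair.

Let $g$ and $u$ be the top exponents of $x^\vee$ and $y$. By \eqref{trop}, mutation at $k$ changes $\la(g,u)$ by
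\[
4[-g_k]_+u_k-4[-u_k]_+g_k .
\]
This is zero, because $g_ku_k\ge0$. So $\la(g,u)$ has the same value in all dual pairs. Evaluate it in a pair where $x$ has index $k$, and in a pair where $y$ has index $l$. We get
\[
\nu_{e_k}(y)=-\nu_{e_l}(x^\vee),
\]
where each side is computed in its own pair.

Choose deep monomials $Z_0$ in the dual seed of the first pair and $Y_0$ in the seed of the second. Compute $\La(y^MY_0,(x^\vee)^MZ_0)$ by condition ii in the second pair, and by Lemma \ref{conseq}(a) in the first. Dividing by $M^2$ and letting $M\to\infty$ gives $\nu_{e_l}(x^\vee)=\nu_{-e_k}(y)$. Hence
\[
\nu_{e_k}(y)+\nu_{-e_k}(y)=0 .
\]
So no two exponents of $y$ in the first seed differ by a nonzero multiple of $b_k$. By (D), $x$ does not occur in the denominator of $y$.

Cao and Li \cite{CL} proved two facts for skew-symmetrizable cluster algebras. First, if $x$ does not occur in the denominator of $y$ in a seed containing $x$, then $x$ and $y$ lie in a common cluster. Second, cluster variables that pairwise lie in a common cluster all lie in one cluster. These facts complete the proof. \hfill$\Box$

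\subsection{Further Study}
The mutation step of Theorem \ref{technical} uses only (P1)--(P3), the grading and the Laurent phenomenon, and the proof of Lemma \ref{reduce} is local. We therefore expect the method to extend to other unpunctured marked surfaces. The main missing ingredient is an initial sharp pair for a triangulation with interior triangles. It would also be interesting to derive the tree form predicted in \cite{IY} from sharpness, and to decide whether Theorem \ref{main} has an analogue for Kuperberg's $G_2$ basis.

\end{document}
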